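\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\pr}{pr}

\begin{document}
\title{Faces and centers of convex subsets of buildings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a closed convex subset of a spherical building is a building, or has radius at most $\frac\pi2$, or contains a whole two-dimensional face of its Coxeter structure. We deduce the strong center conjecture for all thick buildings whose irreducible factors have rank at most five or are of type $A_6$, $A_7$, $A_8$ or $D_6$.
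\end{abstract}

\maketitle

\section{Introduction}
This paper is concerned with the following statement about a non-empty closed convex subset $X$ of a spherical building $G$:

$(*)$ $X$ is a building, or $X$ has a \emph{center}, i.e.\ a point fixed by all isometries of $X$.

The question whether this always holds is a strong form of the center conjecture of Tits; see \cite{BMR} for its history and its relation to the work of Kempf and Rousseau in invariant theory. It motivated the study of building-like spaces by Balser and Lytchak \cite{BL1}, who proved $(*)$ for $\dim(X)\leq2$ in \cite{BL2}. For convex subcomplexes of thick buildings, and for automorphisms of $G$, the conjecture is a theorem \cite{MT,LR,R1}; see also \cite{MW}. These proofs rely on the simplicial structure of $X$, whereas an arbitrary convex subset need not contain a single vertex.

If the radius of $X$ is at most $\frac\pi2$, then $X$ has a center \cite{BL2}. Kleiner and Leeb asked whether this bound holds whenever $X$ is not a building \cite[Question 1.5]{KL2}. Ramos-Cuevas confirmed it for subcomplexes in type $A_n$ and for top-dimensional subcomplexes in type $D_n$ \cite{R2}.

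Our main result shows, in every dimension, that a larger radius forces $X$ to contain whole simplices. In Section \ref{typesec} we attach to $X$ a finite reflection group $W_X$, acting on a sphere of the same dimension as $X$, and a type map from $X$ to the model chamber of $W_X$.

\begin{thm}\label{facethm}
Let $X$ be a closed convex subset of a spherical building $G$. Then one of the following holds:
\begin{enumerate}
\item $X$ is a building;
\item $\rad(X)\leq\frac\pi2$;
\item $X$ contains a spherical triangle which the type map sends isometrically onto the triangle spanned by three vertices of the model chamber. No point of this triangle has an antipode in $X$.
\end{enumerate}
If $\dim(X)=\dim(G)$, the same is true for the type map of $G$.
\end{thm}

In particular, if $G$ has no spherical factor, the question of Kleiner and Leeb has a positive answer for every top-dimensional $X$ that contains no two-dimensional face of $G$.

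Theorem \ref{facethm} makes arguments with vertices available for arbitrary convex sets. Call a finite reflection group \emph{small} if each of its irreducible factors has rank at most $3$ or is of one of the types
\[
A_4,\ A_5,\ A_6,\ A_7,\ A_8,\quad B_4,\ B_5,\quad D_4,\ D_5,\ D_6,\quad F_4 .
\]

\begin{thm}\label{centerthm}
Let $X$ be a closed convex subset of a spherical building. If $W_X$ is small, then $X$ is a building or has a center.
\end{thm}

\begin{cor}\label{ambient}
Let $G$ be a thick spherical building, each irreducible factor of which has rank at most $5$ or is of type $A_6$, $A_7$, $A_8$ or $D_6$. Then every closed convex subset of $G$ is a building or has a center.
\end{cor}

The corollary applies to the building of $SL_n$ over any division ring for $n\leq9$. It also covers the situation which led to the question in \cite{BL2}, for symmetric spaces of non-compact type with irreducible factors of rank at most $5$. If a group of isometries of such a space fixes no point at infinity, then each invariant closed convex subset of the Tits boundary is a building.

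\begin{rem}
For arbitrary $G$ and $\dim(X)\leq4$, Theorem \ref{centerthm} gives $(*)$ unless $W_X$ has a factor of type $H_4$. We do not prove $(*)$ in general. What is missing in the remaining types is explained in Remark \ref{gap}.
\end{rem}

The proof of Theorem \ref{facethm} uses semistable weighted configurations in the sense of Kapovich, Leeb and Millson \cite{KLM}. If $\rad(X)>\frac\pi2$, then $X$ carries such a configuration. We choose one that is as degenerate as possible, in analogy with a longest Jordan--H\"older filtration. Perturbing it and taking barycenters then fills out a face.

Two further ingredients lead to Theorem \ref{centerthm}. One is a geometric counterpart of the theorem of Engel and Jacobson on weakly closed sets of nilpotent operators \cite[Ch.\ II]{J}. It produces a center from a single point of root type without antipodes. For subcomplexes, points of root type are used in \cite{R1,MW}. The other ingredient is the inspection of midpoints of pairs of vertices, in the spirit of \cite{MT,LR}.

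Section \ref{typesec} treats type maps and the group $W_X$. Theorem \ref{facethm} is proved in Section \ref{facesec}, points of root type are discussed in Section \ref{rootsec}, and Section \ref{centersec} contains the proofs of Theorem \ref{centerthm} and Corollary \ref{ambient}.

\section{Preliminaries}
\subsection{Notations}
We write $d$ for distances and $B_r(x)$ for closed balls, and we set $\rad(X)=\inf_{x\in X}\sup_{y\in X}d(x,y)$. Convex subsets of CAT(1) spaces are understood to be $\pi$-convex and non-empty. Our references for curvature bounds and for buildings are \cite{BH} and \cite[Sect.\ 3]{KL1}. Throughout, $X$ is a closed convex subset of a spherical building.

\subsection{Convex subsets of buildings}
We use the following known results.
\begin{itemize}
\item[(B1)] $X$ is a building iff each of its points has an antipode in $X$ \cite[Thm.\ 1.1]{BL1}.
\item[(B2)] If $x,\hat x\in X$ are antipodes, then each point of $X$ sufficiently near $x$ lies on a geodesic of $X$ from $x$ to $\hat x$ \cite[Sect.\ 4.1]{BL1}.
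\item[(B3)] $X$ has an open dense set of \emph{regular} points. Each of them has a convex neighborhood $U$ isometric to a ball in the unit sphere of dimension $\dim(X)$. The convex hull of $U$ and any point, or of two such neighborhoods, is spherical. Each convex subset of dimension $\dim(X)$ has non-empty interior in $X$ \cite[Sect.\ 3.3 and 6.2]{BL1}.
\item[(B4)] If $\rad(X)\leq\frac\pi2$, then $X$ has a center \cite[Prop.\ 1.4]{BL2}.
\item[(B5)] If $\dim(X)\leq2$, then $(*)$ holds \cite[Thm.\ 1.1]{BL2}.
\end{itemize}

\subsection{The cone}
Let $K$ be the Euclidean cone over $X$, with tip $0$. It is a complete CAT(0) space. We set $|x|=d(0,x)$ and
\[
\ip xy=\tfrac12\big(|x|^2+|y|^2-d(x,y)^2\big).
\]
Any two points $x,y$ lie in a flat sector or on a line through $0$, so $sx+ty$ is defined for $s,t\geq0$. The sum $x+y$ is twice the midpoint of $x$ and $y$. It is continuous and commutative, but not associative. The CAT(0) inequality for midpoints reads
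\begin{equation}\label{concave}
\ip{x+y}z\geq\ip xz+\ip yz .
\end{equation}
Hence the functions $\ip\cdot z$ are concave. If equality holds in \eqref{concave}, then the triangle $xyz$ is flat \cite[II.2.10]{BH}. Computing in this triangle we obtain:

\begin{lem}\label{flat}
If equality holds in \eqref{concave}, then it holds for each permutation of $x,y,z$, and the midpoint of $x+y$ and $x+z$ is $x+\frac12(y+z)$. \qed
\end{lem}

We denote by $N$ the set of all $x\in K$ such that $x+y\neq0$ for all $y\in K$. These are the non-zero points whose direction has no antipode in $X$.

\begin{lem}\label{ideal}
We have $N+K\subset N$. If $X$ is not a building, then $N$ is convex and dense in $K$.
\end{lem}

\begin{proof}
Let $x\in N$, $y\in K$ and $m=x+y$. We may assume that $m$ is not a multiple of $x$. Passing to directions, $m$ is an inner point of the geodesic $xy$ in $X$. Suppose that $m$ has an antipode. By (B2), some geodesic of length $\pi$ starts at $m$ towards $y$. It extends $xm$ to a local geodesic of length greater than $\pi$, and this produces an antipode of $x$. Hence $m\in N$. The second statement follows, since $N\neq\emptyset$ by (B1).
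\end{proof}

We will also use (B2) in the following form. Let $v\neq0$ satisfy $v+\hat v=0$, and let $y\in K$. For large $s$, the point $z=y+sv$ lies on the line through $v$ and $\hat v$ or in a flat half-plane bounded by it. Therefore
\begin{equation}\label{halfplane}
(z+t\hat v)+tv=z\qquad\text{for all }t\geq0 .
\end{equation}

\subsection{Configurations}
A \emph{configuration} is a tuple $\mu=(y_1,\dots,y_m)$ of points of $K$. We write $(\mu,\nu)$ for the concatenation of two configurations and $t\mu$ for $(ty_1,\dots,ty_m)$. Consider the concave homogeneous function
\[
f_\mu=\sum_i\ip\cdot{y_i}.
\]
Following \cite{KLM}, we call $\mu$ \emph{semistable} if $f_\mu\leq0$ on $K$. In this case $Z(\mu)$ denotes the zero set of $f_\mu$. It contains $0$.

Let $\beta(\mu)$ be the unique minimum point of $|z|^2-2f_\mu(z)$. It is the barycenter of the points $my_1,\dots,my_m$, and so it depends continuously on the $y_i$ \cite[Thm.\ 6.3]{S}.

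\begin{lem}\label{config}
\begin{enumerate}
\item We have $\beta(\mu,p)=p$ iff $\mu$ is semistable and $p\in Z(\mu)$.
\item If $(y,y')$ is semistable, then $y+y'=0$.
\item Given $y_1,\dots,y_m\in K$, either some $z\in K$ satisfies $\ip z{y_i}>0$ for all $i$, or $(t_1y_1,\dots,t_my_m)$ is semistable for some $t_i\geq0$, not all zero.
\end{enumerate}
\end{lem}

\begin{proof}
The point $\beta(\mu,p)$ minimizes $d(\cdot,p)^2-2f_\mu$. By concavity it equals $p$ iff $p$ is a maximum point of $f_\mu$. By homogeneity this means $f_\mu\leq0=f_\mu(p)$, which proves (1). For (2) note that $f_{(y,y')}(y+y')=|y+y'|^2$.

For (3) consider all $u\in\R^m$ for which there is some $z\in K$ with $u_i\leq\ip z{y_i}$ for all $i$. By \eqref{concave} they form a convex cone. If this cone misses the open positive orthant, a separating linear form provides the $t_i$.
\end{proof}

\section{Types}\label{typesec}
\subsection{Type maps}
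Let $W$ be a finite reflection group on a Euclidean vector space $V$, and let $\Delta$ be a closed chamber. For $\xi\in V$ let $\xi^+$ be the point of $W\xi$ in $\Delta$. The chamber is the sum of the fixed space $V^W$ and a simplicial cone orthogonal to $V^W$. The extremal rays of this cone are the \emph{vertices} of $\Delta$.

\begin{defn}
A \emph{type map} is a map $\theta:K\to\Delta$ with $|\theta(x)|=|x|$, such that for all $x,y\in K$ there is some $\eta\in V$ with
\[
\theta(sx+ty)=(s\theta(x)+t\eta)^+\qquad\text{for all }s,t\geq0 .
\]
We call $\eta$ a \emph{position of $y$ seen from $x$}.
\end{defn}

A position satisfies $\eta\in W\theta(y)$, $\ip xy=\ip{\theta(x)}\eta$ and $d(x,y)=|\theta(x)-\eta|$. In particular $\theta$ is $1$-Lipschitz. The usual projection of the ambient building to its model chamber defines a type map, because any two points lie in an apartment. Type maps restrict to closed convex subcones.

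\subsection{Shadows}
Fix a type map and a point $p\in K$. Let $W_p$ be the stabilizer of $\theta(p)$ and $V_p$ its fixed space. Thus $V_p$ is the span of the smallest face of $\Delta$ containing $\theta(p)$. Let $\pr_p:V\to V_p$ be the orthogonal projection and set $h=\pr_p\circ\theta$.

Choose $r=r_p>0$ such that $B_{3r}(\theta(p))$ meets only walls through $\theta(p)$. Each $\zeta$ in this ball satisfies $\zeta^+\in W_p\zeta$. Hence, if $q\in B_r(p)$ and $\eta$ is a position of $y$ seen from $q$, then
\begin{equation}\label{affine}
h(sq+ty)=s\,h(q)+t\pr_p(\eta),
\end{equation}
provided that $s\theta(q)+t\eta\in B_{3r}(\theta(p))$. In particular $h$ is affine on each geodesic in $B_r(p)$.

\begin{lem}\label{shadow}
For $y\in K$ and $q\in B_r(p)$ let $\eta$ be a position of $y$ seen from $q$. Then $\rho_p(y):=\pr_p(\eta)$ depends neither on $q$ nor on $\eta$. The map $\rho_p:K\to V_p$ is homogeneous and $1$-Lipschitz, and $\ip py=\ip{\theta(p)}{\rho_p(y)}$. For $q\in B_r(p)$ we have
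\[
V_p\subset V_q,\quad \pr_p\circ\rho_q=\rho_p,\quad \rho_q(p)=\theta(p),\quad d(p,q)=|\theta(p)-\theta(q)| .
\]
\end{lem}

\begin{proof}
Fix $t>0$ with $t|y|\leq r$. By \eqref{affine},
\[
\pr_p(\eta)=\tfrac1t\big(h(q+ty)-h(q)\big).
\]
The right side does not involve $\eta$ and is continuous in $q$. The left side lies in the finite set $\pr_p(W\theta(y))$. Hence both are constant on $B_r(p)$. The same formula gives the Lipschitz bound, since $d(p+ty,p+ty')\leq t\,d(y,y')$ in the CAT(0) space $K$.

A position of $p$ seen from $q$ lies in $W\theta(p)\cap B_{3r}(\theta(p))$, so it equals $\theta(p)$. Finally $W_q\subset W_p$ by the choice of $r$. The remaining claims follow.
\end{proof}

We call $\rho_p(y)$ the \emph{shadow} of $y$ at $p$. For a configuration we set $\rho_p(\mu)=\sum_i\rho_p(y_i)$. If $\mu$ is fixed, this vector takes only finitely many values as $p$ runs through $K$.

\begin{lem}\label{bary}
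If $p=\beta(\mu)$, then $\theta(p)=\rho_p(\mu)$.
\end{lem}

\begin{proof}
The point $p$ is the barycenter of the points $z_i=my_i$. Choose $0<t<1$ so small that the points $q_i=(1-t)p+tz_i$ lie in $B_r(p)$. For each $z$ the triangle inequality gives
\[
d(z,z_i)^2\leq\tfrac1t\,d(z,q_i)^2+(1-t)\,d(p,z_i)^2,
\]
with equality for $z=p$. Summing over $i$, we see that $p$ is also the barycenter of the $q_i$. Jensen's inequality \cite[Thm.\ 6.2]{S} says that the value of a continuous convex function at the barycenter is at most its mean value. We apply it in $B_r(p)$ to the coordinates of $h$ and of $-h$. With \eqref{affine} this yields
\[
\theta(p)=\frac1m\sum_ih(q_i)=(1-t)\theta(p)+t\rho_p(\mu).\qedhere
\]
\end{proof}

\subsection{The Weyl group of a convex subset}
Call a point of $K\setminus\{0\}$ regular if its direction is regular. By (B3), a small ball $U_x$ around a regular point $x$ is identified with a ball in a Euclidean vector space $E_x$ of dimension $\dim(K)$, in a way that preserves $\ip\cdot\cdot$.

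The convex cone spanned by $U_x$ and a point $z$ is flat and has the same dimension. It therefore places $z$ at a vector $\ell_x(z)\in E_x$ of length $|z|$, characterized by $\ip{x'}z=\ip{x'}{\ell_x(z)}$ for $x'\in U_x$. The map $\ell_x$ is continuous, and
\begin{equation}\label{log}
\ell_x(sx+tz)=sx+t\ell_x(z).
\end{equation}
Near a regular point $y$ it is the restriction of a linear isometry $P_{xy}:E_y\to E_x$, again by (B3). We have $P_{yx}=P_{xy}^{-1}$.

\begin{defn}
Fix a regular point $o$ and set $E=E_o$. The \emph{Weyl group} $W_X\subset O(E)$ consists of all products $P_{ox_1}P_{x_1x_2}\cdots P_{x_ko}$ with regular points $x_i$.
\end{defn}

Such a product does not change if the points are moved slightly. Up to conjugation, $W_X$ does not depend on $o$.

\begin{lem}\label{section}
Let $\theta$ be a type map of $K$ with group $W\subset O(V)$. Then there is a dense set of regular points $x$ near which $\theta$ is the restriction of a linear isometric embedding $j_x:E_x\to V$. Moreover $E$ can be identified with a subspace of $V$ in such a way that each element of $W_X$ is the restriction of an element of $W$.
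\end{lem}

\begin{proof}
The regular points $x$ at which $\dim(V_x)$ has a local maximum are dense. Near such a point $\theta$ takes values in $V_x$, so it is affine by \eqref{affine}. It is also homogeneous and preserves lengths. This gives $j_x$.

Let $x,y$ be two such points. For $(x',y')$ near $(x,y)$ we have $\ip{x'}{P_{xy}y'}=\ip{j_xx'}{wj_yy'}$ for some $w\in W$. Since $W$ is finite, one $w$ works on an open set of pairs, and then for all pairs by bilinearity. Thus $j_xP_{xy}$ is the composition of $wj_y$ with the orthogonal projection onto $j_x(E_x)$. As $P_{xy}$ is an isometry, we get $j_xP_{xy}=wj_y$. Composing these relations along a loop proves the claim.
\end{proof}

Applied to the type map of the ambient building, the lemma shows that $W_X$ is finite.

\begin{prop}\label{weyl}
The group $W_X$ is generated by reflections, and $\theta(z)=\ell_o(z)^+$ is a type map with values in a chamber $\Delta\subset E$ of $W_X$. The isometry group of $X$ acts on $E$ by linear isometries preserving $\Delta$, and $\theta$ is equivariant.
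\end{prop}

\begin{proof}
Let $y$ be regular. Near a regular point $x$ we have $P_{oy}\ell_y=w\ell_o$ with $w=P_{oy}P_{yx}P_{xo}$. By density,
\begin{equation}\label{orbit}
P_{oy}\ell_y(z)\in W_X\,\ell_o(z)\qquad\text{for all }z\in K .
\end{equation}
The elements $w$ of this form generate $W_X$, so we have to write $w$ as a product of reflections in $W_X$.

Using $\ell_o$, identify the flat cone spanned by $U_o$ and $U_x$ with a convex set $D\subset E$. Then $\varphi=P_{oy}\ell_y:D\to E$ is continuous and $\varphi(z)\in W_Xz$. Away from the fixed spaces of the non-trivial elements of $W_X$, the map $\varphi$ is locally given by one element of $W_X$. When we cross a fixed hyperplane at a generic point, this element is unchanged or is multiplied by the reflection in the hyperplane. Fixed spaces of higher codimension can be avoided. Since $\varphi$ is the identity near $o$ and equals $w$ near $x$, the first claim follows.

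By \eqref{orbit} we have $\theta=(P_{ox}\ell_x)^+$ for each regular $x$. Now \eqref{log} shows that positions seen from regular points exist. Passing to limits, we obtain positions seen from all points.

An isometry $g$ induces a linear isometry $E_o\to E_{go}$. Its composition with $P_{o,go}$ normalizes $W_X$, and after multiplication by an element of $W_X$ it preserves $\Delta$. The resulting map $\bar g$ satisfies $\theta\circ g=\bar g\circ\theta$ by \eqref{orbit}. This relation determines $\bar g$, because $\theta(K)$ spans $E$.
\end{proof}

\section{Critical faces}\label{facesec}
In this section $\theta:K\to\Delta\subset V$ is a fixed type map.

\subsection{Maximal pairs}
Let $Y_0\subset Y$ be subsets of $K$, where $Y$ is closed under multiplication by non-negative numbers. A \emph{critical pair} $(\mu,p)$ consists of a semistable configuration $\mu$, with all entries in $Y$ and first entry in $Y_0$, and a point $p\in Z(\mu)$. It is \emph{maximal} if $\dim(V_p)$ is maximal among all critical pairs. By Lemmas \ref{config} and \ref{bary}, each critical pair satisfies $\rho_p(\mu)=0$.

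\begin{lem}\label{key}
Let $(\mu,p)$ be a maximal pair.
\begin{enumerate}
\item Let $\mu'$ be a configuration in $K$ of the same length as $\mu$ and sufficiently close to $\mu$. Then $p'=\beta(\mu',p)$ lies in $Z(\mu)\cap B_{r_p}(p)$, and
\[
V_{p'}=V_p,\qquad\rho_{p'}=\rho_p,\qquad\theta(p')=\theta(p)+\rho_p(\mu').
\]
\item Each configuration $\nu$ in $Y$ with $\rho_p(\nu)=0$ is semistable.
\end{enumerate}
\end{lem}

\begin{proof}
As $\mu'$ tends to $\mu$, the point $p'$ tends to $\beta(\mu,p)=p$. For $p'\in B_{r_p}(p)$, Lemmas \ref{shadow} and \ref{bary} give
\[
\theta(p')=\theta(p)+\rho_{p'}(\mu').
\]
Hence $\rho_{p'}(\mu')$ tends to $0$. All shadow maps are $1$-Lipschitz, so $\rho_{p'}(\mu)$ tends to $0$ too. But this vector takes only finitely many values, and so it vanishes for $\mu'$ close to $\mu$.

Therefore $f_\mu(p')=\ip{\theta(p')}{\rho_{p'}(\mu)}=0$, and $(\mu,p')$ is a critical pair. Since $V_p\subset V_{p'}$, maximality gives $V_{p'}=V_p$. Then $\rho_{p'}=\rho_p$ by Lemma \ref{shadow}. This proves (1).

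For (2) let $I$ be the set of all $t\geq0$ for which $(\mu,t\nu)$ is semistable. It is closed and contains $0$. Let $t\in I$. Since $f_\nu(p)=0$, the pair $((\mu,t\nu),p)$ is critical and maximal. By (1), for $t'$ near $t$ the point $p'=\beta(\mu,t'\nu,p)$ lies in $B_{r_p}(p)$ and satisfies $\theta(p')=\theta(p)$. Hence $p'=p$ by Lemma \ref{shadow}, and $t'\in I$ by Lemma \ref{config}. Thus $I=[0,\infty)$. Letting $t\to\infty$ in $f_\mu+tf_\nu\leq0$, we get $f_\nu\leq0$.
\end{proof}

\subsection{Generic points}
For the rest of this section assume that $\dim(V)=\dim(K)$. This is true for both type maps in Theorem \ref{facethm}.

Consider the finitely many linear maps $\pr_p\circ w$ with $p\in K$ and $w\in W$. We call a regular point $y$ \emph{generic} if $\theta$ is a linear isometry near $y$ and any two different ones of these maps have different values at $\theta(y)$. Generic points are dense by Lemma \ref{section}, and positive multiples of generic points are generic.

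Near a generic point $y$, the continuous map $\rho_p$ coincides with a single map $\pr_p\circ w\circ\theta$. Hence it sends neighborhoods of $y$ to neighborhoods of $\rho_p(y)$ in $V_p$.

\begin{lem}\label{exist}
If $\rad(X)>\frac\pi2$, then there is a semistable configuration of generic points.
\end{lem}

\begin{proof}
Assume that there is none. Fix a regular point $o$ and a finite set $S_0\subset U_o$ of generic points whose convex hull contains a ball $B_\varepsilon(o)$. On $U_o$ the function $\ip z\cdot$ is linear with gradient of length $|z|$. So if it is non-negative on $S_0$, then $\ip zo\geq\varepsilon|z|$.

By Lemma \ref{config}(3), for each finite set $S\supset S_0$ of generic points the set
\[
\{z\in K:\ |z|\leq1,\ \ip zo\geq\varepsilon,\ \ip zy\geq0\text{ for all }y\in S\}
\]
is non-empty. In a complete CAT(0) space, bounded closed convex sets with the finite intersection property have a common point \cite[Thm.\ 14]{M}. We obtain $z\neq0$ with $\ip zy\geq0$ for all generic $y$, and hence for all $y\in K$. Thus $\rad(X)\leq\frac\pi2$.
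\end{proof}

\subsection{Construction of the face}

\begin{proof}[Proof of Theorem \ref{facethm}]
Assume that $X$ is not a building and that $\rad(X)>\frac\pi2$. Take $Y=K$ and let $Y_0$ be the set of generic points. By Lemma \ref{exist} there is a maximal pair $(\mu,p)$. Write $\rho=\rho_p$, and let $\tau=\Delta\cap V_p$ be the face whose relative interior $\tau^\circ$ contains $\theta(p)$. If we move the first entry of $\mu$ in an arbitrarily small neighborhood, the vectors $\rho(\mu')$ fill a neighborhood of $0$ in $V_p$.

\emph{Step 1: $K$ contains a copy of $\tau$.} Set
\[
F^\circ=\{q\in Z(\mu):\ V_q=V_p,\ \rho_q=\rho\}.
\]
Each $q\in F^\circ$ satisfies
\begin{equation}\label{onF}
\rho(q)=\theta(q),\qquad\ip qy=\ip{\theta(q)}{\rho(y)}\quad\text{for all }y\in K .
\end{equation}
Hence $\theta:F^\circ\to\tau^\circ$ preserves $\ip\cdot\cdot$ and is an isometric embedding. Its image is open by Lemma \ref{key}(1), applied to the maximal pairs $(\mu,q)$.

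The image is also closed in $\tau^\circ$. Indeed, let $q_i\in F^\circ$ be such that $\theta(q_i)$ converges in $\tau^\circ$. Then $q_i$ converges to some $q\in Z(\mu)$ with $V_q=V_p$, and $\rho_q=\rho_{q_i}$ for large $i$ by Lemma \ref{shadow}.

So $\theta(F^\circ)=\tau^\circ$. The closure $F$ of $F^\circ$ is a flat convex cone which $\theta$ maps isometrically onto $\tau$, and \eqref{onF} holds for all $q\in F$.

\emph{Step 2: translations.} For $q,v\in F$ and $y\in K$, \eqref{onF} gives $\ip{q+v}y=\ip qy+\ip vy$. By Lemma \ref{flat} we get $\ip{y+v}q=\ip yq+\ip vq$. As $\tau$ spans $V_p$, this means
\[
\rho(y+v)=\rho(y)+\theta(v).
\]
Suppose in addition that $v+\hat v=0$ for some $\hat v\in K$. Then \eqref{halfplane} shows that
\[
\rho\big((y+sv)+t\hat v\big)=\rho(y)+(s-t)\theta(v)
\]
for all large $s$ and all $t\geq0$. Let $L\subset V_p$ be the linear span of $\theta(F\setminus N)$. We have proved that $\rho(K)+L=\rho(K)$.

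\emph{Step 3: $\dim(V_p/L)\geq3$.} Let $\bar\rho:K\to V_p/L$ be the map induced by $\rho$. Suppose that $\bar\rho(y)+\bar\rho(y')=0$ for some $y,y'\in K$. By Step 2 there is $y''\in K$ with $\rho(y)+\rho(y'')=0$. By Lemma \ref{key}(2) the pair $(y,y'')$ is semistable. Hence $y+y''=0$ and $y\notin N$.

Thus $\bar\rho(N)$ contains neither $0$ nor two opposite vectors. By Lemma \ref{ideal} it is a non-empty connected cone. If $\dim(V_p/L)\leq2$, some non-zero linear form is therefore non-negative on it. Since $N$ is dense, this form is non-negative on $\bar\rho(K)$, and so on $\bar\rho(\mu')$ for all configurations $\mu'$. This is impossible, as these vectors fill a neighborhood of $0$.

Finally, the part of $F$ over the linear space $V^W\subset\tau$ misses $N$, so $V^W\subset L$. Hence the vertices of $\tau$ span $V_p/L$, and at least three of them are not contained in $L$. The corresponding non-zero points of $F$ lie in $N$. By Lemma \ref{ideal}, so does the triangle spanned by their directions.
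\end{proof}

\section{Points of root type}\label{rootsec}
Let $\theta:K\to\Delta\subset V$ be a type map. Let $\Phi\subset V$ be a $W$-invariant simply laced root system, with all roots of length $\sqrt2$. It may be reducible, and it need not be the root system of $W$. Set
\[
R=\{x\in N:\ \theta(x)\in\Phi\}.
\]
For $x,y\in R$ the number $\ip xy$ is an integer. It is at least $-1$, because $x+y\neq0$. If it equals $-1$, then $x+y\in R$ by Lemma \ref{ideal}.

\begin{lem}\label{unstable}
For each finite subset $S\subset R$ there is a point $z\in K$ with $\ip zy>0$ for all $y\in S$.
\end{lem}

\begin{proof}
Assume the contrary. Let $Y$ consist of the non-negative multiples of points of $R$, and set $Y_0=Y\setminus\{0\}$. By Lemma \ref{config}(3) there is a maximal pair $(\mu,p)$.

The projection $\pr_p$ is the average over $W_p$. Hence $\rho_p(R)$ is a finite subset of the rational span of $\Phi$. Since $\rho_p(\mu)=0$, its elements satisfy a non-trivial linear relation with non-negative integer coefficients. So there is a configuration $\nu=(y_1,\dots,y_m)$ in $R$ with $\rho_p(\nu)=0$. Choose it with $m\geq1$ minimal. By Lemma \ref{key}(2) it is semistable, and $f_\nu(p)=0$.

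Set $q=p+\varepsilon y_1$ for a small $\varepsilon>0$. Then $\theta(q)=\theta(p)+\varepsilon\gamma$ for some $\gamma\in\Phi$. Let $\eta_j\in\Phi$ be a position of $y_j$ seen from $q$. By Lemma \ref{shadow},
\[
\ip q{y_j}=\ip p{y_j}+\varepsilon a_j,\qquad\text{where }a_j=\ip\gamma{\eta_j}\in\mathbb Z .
\]
We have $a_1=2$, and $\sum_ja_j\leq0$ because $f_\nu(q)\leq0$. Hence $a_j\leq-1$ for some $j\neq1$. On the other hand \eqref{concave} gives $a_j\geq\ip{y_1}{y_j}\geq-1$.

So both inequalities are equalities. The second one shows that $y_1+y_j\in R$. By the first one and Lemma \ref{flat}, the midpoint of $p+\varepsilon y_1$ and $p+\varepsilon y_j$ is $p+\frac\varepsilon2(y_1+y_j)$. Applying the affine map $h$ of \eqref{affine}, we obtain
\[
\rho_p(y_1+y_j)=\rho_p(y_1)+\rho_p(y_j).
\]
Replacing $y_1$ and $y_j$ by their sum contradicts the minimality of $m$.
\end{proof}

\begin{prop}\label{engel}
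If $R$ is not empty, then some $x\in R$ satisfies $\ip xy\geq0$ for all $y\in R$.
\end{prop}

\begin{proof}
Otherwise there are infinite sequences $x_i,y_i\in R$ with $x_{i+1}=x_i+y_i$. Let $m$ be the number of roots. By Lemma \ref{unstable} there is $z\in K$ with $\ip z{y_i}>0$ for $1\leq i\leq m$. By \eqref{concave} the numbers $\ip z{x_1},\dots,\ip z{x_{m+1}}$ increase strictly. But each of them has the form $\ip{\theta(z)}\alpha$ with $\alpha\in\Phi$, a contradiction.
\end{proof}

\section{Centers}\label{centersec}
From now on $\theta:K\to\Delta\subset E$ is the type map of Proposition \ref{weyl}.

\subsection{Obtuse pairs}

\begin{lem}\label{obtuse}
Let $\Gamma$ act on $X$ by isometries without a fixed point, and let $S,S'\subset K$ be $\Gamma$-invariant. If $\ip s{s'}>0$ for some $s\in S$ and $s'\in S'$, then $\ip x{x'}<0$ for some $x\in S$ and $x'\in S'$.
\end{lem}

\begin{proof}
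Otherwise $S$ is contained in the invariant closed convex cone
\[
K'=\{x\in K:\ \ip x{x'}\geq0\text{ for all }x'\in S'\}.
\]
Let $z$ be the point of $K'$ nearest to $s'$. It is not $0$, since $\ip s{s'}>0$. For $x\in K'$ and $t>0$, \eqref{concave} gives
\[
0\leq d(z+tx,s')^2-d(z,s')^2\leq2t\big(\ip zx-\ip x{s'}\big)+t^2|x|^2 .
\]
Hence $\ip zx\geq\ip x{s'}\geq0$. So $K'$ is the cone over an invariant closed convex set of radius at most $\frac\pi2$. By (B4), $\Gamma$ has a fixed point.
\end{proof}

\begin{cor}\label{noroots}
Let $\Gamma$ be as above, and let $\Phi\subset E$ be a simply laced root system invariant under $W_X$ and $\Gamma$. Then no point of $N$ has its type in $\Phi$.
\end{cor}

\begin{proof}
Otherwise apply Lemma \ref{obtuse} with $S'=R$, and with $S$ the set of all points $x$ as in Proposition \ref{engel}.
\end{proof}

\subsection{Reductions}

\begin{lem}\label{reduce}
Assume that $X$ violates $(*)$, and that all closed convex subsets of $X$ of smaller dimension satisfy $(*)$. Let $\Gamma$ be the isometry group of $X$. Then $W_X$ acts irreducibly on $E$, and no subgroup of index $2$ in $\Gamma$ has a fixed point in $X$.
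\end{lem}

\begin{proof}
By (B1), each closed convex subset of smaller dimension whose cone meets $N$ has a center.

By (B4) and Theorem \ref{facethm}, the type of some point of $N$ is a vertex of $\Delta$. This vertex lies in the space $E_1$ of an irreducible factor of $W_X$. The set $K_1=\theta^{-1}(E_1)$ is a closed convex cone that meets $N$, and $\dim(K_1)\leq\dim(E_1)$ by Lemma \ref{section}.

Suppose that $E_1\neq E$. Then the stabilizer of $E_1$ in $\Gamma$ fixes a point $x\neq0$ of $K_1$. Each other element $g\in\Gamma$ sends $E_1$ to an orthogonal summand, so $\ip x{gx}=0$. This contradicts Lemma \ref{obtuse} for $S=S'=\Gamma x$.

Now suppose that a subgroup of index $2$ fixes $x\neq0$. Then $\Gamma x=\{x,\hat x\}$. The sum $x+\hat x$ is fixed by $\Gamma$, so it is $0$. Let $K'$ be the invariant closed convex cone on which $\ip x\cdot$ and $\ip{\hat x}\cdot$ are non-negative. By \eqref{concave} both functions vanish on $K'$. Near each regular point $\ip x\cdot$ is a non-zero linear function, so $\dim(K')<\dim(K)$ by (B3).

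For $y\in N$ and large $s$, the point $y+sx$ lies in a flat half-plane bounded by the line through $x$ and $\hat x$. Hence $(y+sx)+t\hat x$ lies in $K'\cap N$ for a suitable $t\geq0$. Thus $\Gamma$ fixes a non-zero point of $K'$, a contradiction.
\end{proof}

\begin{lem}\label{small}
If $K$ has a type map whose group $W$ is small, then $W_X$ is small.
\end{lem}

\begin{proof}
By Lemma \ref{section}, $W_X$ is the restriction to $E\subset V$ of a subgroup $H\subset W$. Let $W'$ be an irreducible factor of $W_X$ that is not small. Its space is an irreducible $H$-module of dimension at least $4$. This module projects injectively into the space of some irreducible factor $W_1$ of $W$. Hence $W_1$ has rank at least $4$, and $W'$ is a quotient of a subgroup of $W_1$.

The order of $W_1$ is divisible neither by $25$ nor by $2^{10}$. This excludes all types for $W'$ except $E_6$, whose group has order $2^7\cdot3^4\cdot5=9!/7$. In that case $W_1$ would be the symmetric group on nine letters. But this group has no subgroup of index $7$ and no quotient of order $9!/7$.
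\end{proof}

\subsection{The irreducible types}

\begin{proof}[Proof of Theorem \ref{centerthm}]
Let $X$ be a counterexample of minimal dimension and $\Gamma$ its isometry group. By Lemma \ref{small}, all closed convex subsets of $X$ have small Weyl groups, so Lemma \ref{reduce} applies. Together with (B5) it shows that $W_X$ is irreducible of rank at least $4$.

By (B4) and Theorem \ref{facethm}, $N$ contains three vertices of one face. Let $J$ be the set of their three types. Since $W_X$ is irreducible, any two of these vertices make an acute angle.

\emph{Type $D_4$.} Each vertex of $\Delta$ is spanned by a long or a short root of the system $F_4\supset D_4$. After scaling, the long roots and the short roots each form a simply laced system, invariant under $W_X$ and under all isometries of $\Delta$. This contradicts Corollary \ref{noroots}.

In the other cases the subgroup $\Gamma_0\subset\Gamma$ that preserves all types has index at most $2$, so it has no fixed point. We apply the results above to $\Gamma_0$ and obtain:
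\begin{itemize}
\item[(a)] No point of $N$ has its type in a $W_X$-invariant simply laced root system.
\item[(b)] If two types, possibly equal, occur in $N$ at an acute angle, then they also occur in $N$ at an obtuse angle.
\end{itemize}
Recall that the sum of two points of $N$ lies in $N$. In particular it is not zero.

\emph{Type $F_4$.} The set $J$ contains an end vertex of the diagram. This vertex is spanned by a long or a short root, contrary to (a).

\emph{Types $B_4$, $B_5$, $D_5$, $D_6$.} Let $n$ be the rank. The vertices of $\Delta$ are spanned by the vectors $e_1+\dots+e_j$, where $j\leq n-1$ for $B_n$ and $j\leq n-2$ for $D_n$, and by one or two vectors of the form $\frac12(\pm1,\dots,\pm1)$.

The systems $\{\pm\sqrt2e_i\}$ and $\{\pm e_i\pm e_k\}$ show that the types $j=1,2$ do not occur in $N$. Two vectors $\frac12(\pm1,\dots,\pm1)$ at an obtuse angle agree in at most two coordinates, since $n\leq6$. Their sum is therefore zero or of type $j=1$ or $j=2$. By (b), these vertices do not occur in $N$ either. At most two types are left for $J$, a contradiction.

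\emph{Type $A_{n-1}$ with $5\leq n\leq9$.} For $I\subset\{1,\dots,n\}$ let $e_I$ be the projection of $\sum_{i\in I}e_i$ to the hyperplane of coordinate sum zero. The vertices of type $j$ are given by the $e_I$ with $|I|=j$, and
\[
\ip{e_I}{e_{I'}}=|I\cap I'|-\tfrac1n|I|\,|I'| .
\]

Suppose that $1\in J$. Let $j$ be maximal such that the types $1$ and $j$ occur in $N$ at an acute angle. By (b) there is an obtuse pair $x,y\in N$ of these types. It corresponds to disjoint subsets. So $x+y$, being non-zero, has type $j+1$ and makes an acute angle with $x$. This contradicts the choice of $j$. Hence $1\notin J$, and by symmetry $n-1\notin J$.

Let $n\leq8$, and suppose that $J$ contains $j$ and $n-j$, which may be equal. An obtuse pair of these types satisfies $|I\cap I'|<j(n-j)/n\leq2$. Its sum is then zero or a root, contrary to (a) and (b). Hence $J$ does not contain $\frac n2$, and it contains at most one element of each of the sets $\{2,n-2\}$ and $\{3,n-3\}$. So $|J|\leq2$, a contradiction.

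Finally let $n=9$. The roots of $A_8$ and the vectors $e_I$ with $|I|\in\{3,6\}$ form a root system of type $E_8$. By (a) the types $3$ and $6$ do not occur in $N$. Thus $J\subset\{2,4,5,7\}$, and by symmetry we may assume that $2,4\in J$. An obtuse pair of these two types corresponds to disjoint subsets, so its sum has type $6$. This last contradiction completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{ambient}]
There is no thick building of type $H_4$ \cite{T}, so the Weyl group of $G$ is small. By Lemma \ref{small} the group $W_X$ is small for each closed convex $X\subset G$, and Theorem \ref{centerthm} applies.
\end{proof}

\begin{rem}\label{gap}
Theorem \ref{facethm}, Corollary \ref{noroots} and Lemma \ref{reduce} hold in all ranks. A counterexample to $(*)$ of minimal dimension therefore has an irreducible Weyl group and contains a two-dimensional face without antipodes. If this group is crystallographic, no vertex of that face has root type. For larger diagrams the three vertices may lie too far from the ends for the arguments above, the first instances being $B_6$ and $E_6$. For $H_4$ the integrality used in Lemma \ref{unstable} is not available.
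\end{rem}

\end{document}
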